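\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath,bm}
\numberwithin{equation}{section}

\title{Classical analog of quantum Kerr--Newman black hole: rotation, charge, and the universality of the entropy spacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Berezin's classical analog of a quantum black hole, in which the horizon, temperature and entropy are local, is extended to all three black hole parameters. We prove that the full Einstein--Maxwell equations, with the same fluid and the same kind of boundary, have a locally unique family of asymptotically flat equilibria with any mass and any sufficiently small angular momentum and charge. All of them have the same local horizon, their entropy obeys a Gauss law, and its spacing depends neither on rotation nor on charge. The proposed resolution of the ``$\log 3$''-puzzle therefore passes from the Schwarzschild analog to the whole family.
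\end{abstract}

\section{Introduction and preliminaries}

A stationary black hole is labeled by its mass $m$, angular momentum $J$ and charge $Q$. For all their values it has the temperature $\varkappa/2\pi$, where $\varkappa$ is the surface gravity, and an entropy equal to a quarter of the horizon area \cite{H} (we put $G=\hbar=c=k=1$). J.D.~Bekenstein argued that this entropy has an equidistant spectrum,
\begin{equation}
S=\gamma_0N\,,\qquad N=1,2,\ldots\,,
\end{equation}
and the counting of states favors $\gamma_0=\log2$ \cite{Bek,BM}. Since the area law is the same for all black holes, the spacing $\gamma_0$ should not depend on $J$ and $Q$.

\medbreak

S.~Hod noticed that the real parts of the highly damped Schwarzschild quasi-normal frequencies tend to $T_H\log3$, with $T_H=1/8\pi m$, and proposed $\gamma_0=\log3$ \cite{Hod}. This raises two difficulties. The number differs from $\log2$, and it is not universal: charged \cite{MN} and rotating \cite{KH} black holes have quite different asymptotic spectra.

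\medbreak

V.~Berezin addressed the first difficulty by means of a classical analog of the quantum black hole \cite{B0,B1}. His ``no-memory'' principle, which demands that the matter distribution contain no scale, leads to the stiff fluid ball
\begin{equation}\label{static}
ds^2=-\frac{r^2}{2r_0^2}\,dt^2+2\,dr^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2)\,,\qquad
\varepsilon=p=\frac1{16\pi r^2}\,.
\end{equation}
It is joined to the Schwarzschild metric at $r_0=4m$ by a shell with surface tension and no surface energy. The $(t,r)$-part of (\ref{static}) is the Rindler metric, so $r=0$ is a ``local horizon'', and the fluid is assigned its Unruh temperature. Local thermodynamics then gives $S=\gamma_0N$, where $N$ counts ``black hole phonons'', and a hypothesis on their spectrum converts $\log3$ into $\gamma_0=\log2$. One correction to \cite{B1} is needed. The scalar curvature of (\ref{static}) is $-1/r^2$, so the local horizon is a null curvature singularity. Its surface gravity is nevertheless finite, and we shall not need it to be regular.

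\medbreak

The second difficulty requires an analog with all three parameters. Two static charged versions were discussed in \cite{B2}, one of them with the charge on the boundary, and such an extension was regarded there as the decisive test of the model. The area scaling of the entropy of stiff stars was studied in \cite{BF}. Recently M.~Riojas and M.J.~Strassler studied a whole class of self-similar thermodynamical mimics of black holes, which includes the stiff one \cite{RS,R}. All these configurations are static and spherical. U.~Danielsson and S.~Giri constructed a rotating mimic of another kind, a shell with an anti-de Sitter interior, by series and numerically, up to almost extremal spin \cite{DG}. To our knowledge, no rotating analog with a local horizon has been found. The existence theorems for rotating stars \cite{He,Ma} concern weak fields, and the strong-field theorem of \cite{MRV} is of second order in the rotation. They also assume a regular center.

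\medbreak

Below we first show that the strict ``no-memory'' principle admits neither rotation nor deformation, so the local horizon has no hair. Imposing the principle at the horizon only, we then prove that exact rotating and charged analogs exist, and are locally unique, for small $J/m^2$ and $Q/m$. Finally, we develop their thermodynamics and show that $\gamma_0$ is the same for all of them.

\section{Rotating charged thin shells}

A body in thermal equilibrium rotates rigidly, so we use coordinates in which the matter is at rest:
\begin{equation}\label{metric}
ds^2=-e^{2\nu}dt^2+\rho^2(d\varphi-\omega\,dt)^2+e^{2\alpha}(dx^2+d\theta^2)\,,\qquad A=\Phi\,dt+\Psi\,d\varphi\,.
\end{equation}
All functions depend on $x\in\mathbb R$ and $\theta\in[0,\pi]$. The local horizon will be at $x=-\infty$ and spatial infinity at $x=+\infty$. Let us write
\begin{gather*}
W=\rho e^\nu=e^\beta\sin\theta\,,\qquad \zeta=\nu+\alpha\,,\qquad\Psi=\psi\sin^2\theta\,,\\
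v=\rho\,\omega e^{-\nu}\,,\qquad U=e^\nu\sqrt{1-v^2}\,,\qquad
\bm E=e^{-\nu}(\nabla\Phi+\omega\nabla\Psi)\,,\qquad\bm B=\nabla\Psi/\rho\,,
\end{gather*}
where $\nabla$ is the flat gradient in the $(x,\theta)$-plane. The four-velocity is $u=U^{-1}\partial_t$. The six unknown fields $\beta,\nu,\zeta,\omega,\Phi,\psi$ are continued as even $2\pi$-periodic functions of $\theta$. The axis is regular if $\beta=\zeta$ on it.

\medbreak

The fluid is neutral and has $\varepsilon=p$, so the Euler equation gives $pU^2={\rm const}$. We put $q=16\pi pe^{2\alpha}$ and normalize $t$ by $16\pi pU^2=1$. Thus $q=e^{2\zeta-4\nu}/(1-v^2)$ in the fluid and $q=0$ outside. Let
$$
\Delta_d=\partial_x^2+\partial_\theta^2+(d-1)\cot\theta\,\partial_\theta
$$
be the Laplacian of $\mathbb R\times S^d$ on axially symmetric functions. Four of the Einstein equations, namely the three along the Killing directions and the trace in the $(x,\theta)$-plane, take the standard form \cite{BW,BGSM}
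\begin{align}
\Delta_3\beta+|\nabla\beta|^2-1&=q\,,\label{eb}\\
\Delta_2\nu+\nabla\beta\cdot\nabla\nu&=\frac q{1-v^2}+\frac12\rho^2e^{-2\nu}|\nabla\omega|^2+|\bm E|^2+|\bm B|^2\,,\label{en}\\
\Delta_1\zeta+|\nabla\nu|^2&=\frac q2\,\frac{1+v^2}{1-v^2}+\frac34\rho^2e^{-2\nu}|\nabla\omega|^2+|\bm E|^2+|\bm B|^2\,,\label{ez}\\
\Delta_4\omega+\nabla(3\beta-4\nu)\cdot\nabla\omega&=\frac{2q\,\omega}{1-v^2}+\frac{4e^\nu}\rho\,\bm E\cdot\bm B\,.\label{eo}
\end{align}
The Maxwell equations $\nabla\cdot(\rho\bm E)=0$ and $\nabla\cdot(e^\nu\bm B-\omega\rho\bm E)=0$ become
\begin{gather}
\Delta_2\Phi+\omega\Delta_2\Psi+\nabla\omega\cdot\nabla\Psi+e^\nu\nabla(\beta-2\nu)\cdot\bm E=0\,,\label{ef}\\
\Delta_4\psi-2\psi+\nabla(2\nu-\beta)\cdot\nabla\psi+2\psi\cot\theta\,\partial_\theta(2\nu-\beta)=e^{2\beta-3\nu}\bm E\cdot\nabla\omega\,.\label{ep}
\end{gather}

The fluid fills the region $x<\xi(\theta)$, whose boundary is not known in advance. As in \cite{B1}, it carries a shell with zero energy density and tension $\Sigma$. Its stress tensor is $S_{ab}=-\Sigma(\gamma_{ab}+u_au_b)$, where $\gamma_{ab}$ is the induced metric. This tensor is conserved along the shell if
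\begin{equation}
\Sigma U=\Sigma_0={\rm const}\,.
\end{equation}
The charge sits on the shell, which is a perfect conductor carrying only a convection current. Let $[\;]$ denote the outer value minus the inner one, and let $\perp$ refer to the flat outward normal. The Israel conditions \cite{I} for the extrinsic curvature read $[K_{ab}]=8\pi\Sigma u_au_b$. Together with the electromagnetic conditions, they say that the six fields are continuous on the shell, $\Phi=0$ there, and
\begin{equation}\label{jump}
\begin{gathered}
{}[\partial_\perp\beta]=-\sigma\,,\qquad[\partial_\perp\nu]=[\partial_\perp\zeta]=-\frac\sigma{1-v^2}\,,\qquad\sigma=8\pi\Sigma e^\alpha\,,\\
[\partial_\perp\omega]=-\frac{2\sigma\omega}{1-v^2}\,,\qquad[\partial_\perp\psi]=e^{2\beta-3\nu}\omega\,[E_\perp]\,.
\end{gathered}
\end{equation}
The last condition is $[B_\perp]=v[E_\perp]$. The shape of the shell is fixed by the balance of normal forces,
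\begin{equation}\label{force}
-\frac{\xi''}{(1+\xi'^2)^{3/2}}+\partial_\perp\log\frac{e^\alpha W}U=\frac{e^\alpha}\Sigma\left(p+\frac{[(\partial_\perp\Phi)^2]}{8\pi e^{2\alpha}U^2}\right).
\end{equation}
The left-hand side is $e^\alpha(\gamma^{ab}+u^au^b)K_{ab}$, and it has the same value on both sides of the shell.

\medbreak

We call (\ref{eb})--(\ref{force}) the reduced system. It leaves out two Einstein equations, the traceless $(x,\theta)$-part of $\mathcal E_{ab}=G_{ab}-8\pi T_{ab}$. Put $\mathcal D=\partial_x-i\partial_\theta$, $E=E_x-iE_\theta$ and $B=B_x-iB_\theta$. The two equations combine into $\Theta=0$, where
\begin{equation}\label{Theta}
\begin{split}
\Theta&=-2W(\mathcal E_{xx}-i\mathcal E_{x\theta})\\
&=\mathcal D^2W-2\mathcal D\zeta\,\mathcal DW+W\Big(2(\mathcal D\nu)^2-\tfrac12\rho^2e^{-2\nu}(\mathcal D\omega)^2+2B^2-2E^2\Big).
\end{split}
\end{equation}
We shall need the following fact: \emph{for a solution of the reduced system, $\Theta$ is holomorphic in $x+i\theta$ on the whole cylinder $\theta\in\mathbb R/2\pi\mathbb Z$.}

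Off the shell $T_{ab}$ is conserved, so the Bianchi identities give $\partial_i(W\mathcal E_{ij})=0$. These are the Cauchy--Riemann equations for $\Theta$, a known property of conformal coordinates \cite{Wi}. On the shell the Gauss--Codazzi relations give, for unit vectors,
$$
[G_{\perp\perp}]=8\pi S^{ab}K_{ab}\,,\qquad[G_{\perp a}]=-8\pi\nabla_bS^b_a=0\,.
$$
The meridional electromagnetic stress is the traceless part of $(B_iB_j-E_iE_j)/4\pi e^{2\alpha}$. Using $[B_\perp]=v[E_\perp]$ and $\bm E-v\bm B=e^{-\nu}\nabla\Phi$, we find that $[T_{\perp a}]=0$ and that $-[T_{\perp\perp}]$ is the expression in parentheses in (\ref{force}). Hence $[\mathcal E_{\perp\perp}]=[\mathcal E_{\perp a}]=0$, and $\Theta$ is continuous across the shell. It is also continuous across the axis, where
\begin{equation}\label{axis}
\Theta=-2ie^\beta\cos\theta\;\partial_x(\beta-\zeta)\,.
\end{equation}
Morera's theorem completes the proof.

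\section{Classical analog of quantum Kerr--Newman black hole}

Let us first see what the ``no-memory'' principle allows without spherical symmetry. The absence of a scale means that a shift of $x$ only multiplies the metric by a constant. In other words, $\nu-kx$, $\alpha-kx$, $\log\rho-kx$ and $\omega$ depend on $\theta$ alone, for some $k>0$.

\medbreak

\emph{A metric (\ref{metric}) of this kind, with a regular axis, whose source is a comoving perfect fluid with $\varepsilon+p>0$, is the static solution (\ref{static}).} Neither an equation of state nor slow rotation is assumed here. (Self-similar toroids with non-rigid rotation do exist \cite{CS}.)

Indeed, $\varepsilon$ and $p$ scale as $e^{-2kx}$ and $U$ scales as $e^{kx}$. The $x$-component of the Euler equation $\nabla p=-(\varepsilon+p)\nabla\log U$ then gives $\varepsilon=p$. Eqn.~(\ref{eo}) becomes an equation on $S^4$ with $q>0$, so $\omega=0$ by the maximum principle. Next, ${\rm Im}\,\Theta=4kW\partial_\theta\alpha$, so $\alpha=kx+\alpha_0$ with constant $\alpha_0$.

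Write $e^\nu=e^{kx}Y(\theta)$ and $W=e^{2kx}Z(\theta)$, and rescale $t$ so that $q=2k^2/Y^2$. Eqn.~(\ref{ez}), and its combination with (\ref{en}), give
\begin{equation}
Y''=k^2(Y^{-1}-Y)\,,\qquad(YY'/Z)'=0\,.
\end{equation}
Thus $YY'=CZ$. Suppose that $C\ne0$. Then $Y$ is strictly monotonic and takes different values $Y_1,Y_2$ at the poles. Regularity requires $Z'=\pm Ye^{\alpha_0}$ there, so the two values of $Y''$ are opposite. This means that $Y_1Y_2=1$, say $Y_{1,2}=e^{\pm\tau}$. But $Y'^2+k^2(Y^2-2\log Y)$ is constant and $Y'$ vanishes at the poles. Hence $\sinh2\tau=2\tau$ and $\tau=0$, a contradiction. (R.~Hamilton excluded Ricci solitons on the sphere by a similar step \cite{Ham}.)

So $Y=1$, and (\ref{eb}) reads $Z''+2k^2Z=0$. Since $Z$ is positive between the poles and vanishes at them, $2k^2=1$ and $Z=e^{\alpha_0}\sin\theta$. This is (\ref{static}) with $r=e^\alpha$.

\medbreak

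Therefore a rotating analog can lose its memory only asymptotically, on approaching the horizon, and there is only one geometry to approach. We define a \emph{classical analog} to be an asymptotically flat solution of all the equations of Section 2, with a regular axis and equatorial symmetry, which tends to (\ref{static}) as $x\to-\infty$ and has no charge on the local horizon. Our main result is the following.

\medbreak

\emph{There is $\delta>0$ such that for every $m>0$, $|J|<\delta m^2$ and $|Q|<\delta m$ there exists a classical analog with mass $m$, angular momentum $J$ and charge $Q$. It depends analytically on these parameters. It is the only analog with these parameters which, after rescaling, is close to the static one in the norms defined below.}

\medbreak

To prove this, we use the scale freedom to put the equator of the shell at $x=0$, so that $\xi(\pi/2)=0$. The static solution has $\xi=\omega=\Phi=\psi=0$, $m=1/4$ and $e^{\beta_0}=e^{\zeta_0}=re^{\nu_0}$, where
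\begin{equation}\label{bg}
\begin{aligned}
&r=e^{\nu_0}=e^{x/\sqrt2}&&(x<0)\,,\\
&r=\tfrac14\big(1+\cosh(x+x_0)\big)\,,\quad e^{\nu_0}=\sqrt2\,\tanh\tfrac12(x+x_0)&&(x>0)\,,
\end{aligned}
\end{equation}
and $\cosh x_0=3$. For this solution $\sigma=\sigma_0=1/(2\sqrt2)$.

We straighten the shell by writing $x=y+\chi(y)\xi(\theta)$, where the smooth function $\chi$ equals $1$ near $y=0$ and vanishes for $|y|\ge1$. On each side every field $F$ is written as $F_0(x)+\tilde F(y,\theta)$. Here $F_0$ is the corresponding expression (\ref{bg}), continued analytically past $x=0$.

All functions are even under $\theta\to-\theta$ and $\theta\to\pi-\theta$. We take $\xi$ in the H\"older space $C^{2,1/2}$. Each $\tilde F$ is a weight times a function with finite $C^{2,1/2}$-norm on the closed half-cylinder. The weights are
\begin{equation}\label{weights}
\begin{array}{lll}
y\le0:&e^{y/2}\ \ \text{for }\beta,\nu,\zeta,\omega\,;&e^{y}\ \ \text{for }\Phi,\psi\,;\\[2pt]
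y\ge0:&e^{-3y/4}\ \ \text{for }\beta,\nu,\zeta,\Phi,\psi\,;&e^{-2y}\ \ \text{for }\omega\,.
\end{array}
\end{equation}
We also add the following terms, multiplied by cut-off functions of $y$ supported in $|y|\ge1$: an unknown constant to $\Phi$ inside, unknown constants to $\beta,\nu,\zeta$ outside, and an unknown multiple of $y$ to $\zeta$ outside. Together with $\xi$ and the change of $\Sigma_0$, these data form a Banach space $\mathcal X$. In the same way we add prescribed constants $\omega_\infty,\Phi_\infty$ to $\omega,\Phi$ outside. They are our parameters.

The residuals of the reduced system lie in a Banach space $\mathcal Y$. It consists of the spaces $C^{0,1/2}$ with the weights (\ref{weights}) for the field equations, $C^{2,1/2}$ for the conditions on the boundary values, $C^{1,1/2}$ for (\ref{jump}), and $C^{0,1/2}$ for (\ref{force}). To see this, note the following points.
\begin{itemize}
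\item The operator $\cot\theta\,\partial_\theta$ is bounded from even $C^{2,1/2}$-functions to $C^{0,1/2}$. This controls the axis.
\item Inside, $\beta_0=\zeta_0=2\nu_0$, and the electromagnetic sources in (\ref{en})--(\ref{eo}) are $O(e^{(2-\sqrt2)y})$, with $2-\sqrt2>1/2$.
\item Outside, the growing factors occur in $\rho^2|\nabla\omega|^2=O(e^{-2y})$ and in the right-hand side of (\ref{ep}), which is $O(e^{-3y/4})$. The source in (\ref{eo}) is $O(e^{-7y/2})$. The field $\zeta$ appears there only in $\Delta_1\zeta$.
\end{itemize}
Since H\"older spaces are algebras, the residual is an analytic map from a neighborhood of zero in $\mathcal X\times\mathbb R^2$ to $\mathcal Y$.

\medbreak

In the next section we prove that its derivative $\mathcal L:\mathcal X\to\mathcal Y$ at zero is an isomorphism. The implicit function theorem then gives a locally unique solution of the reduced system, analytic in $(\omega_\infty,\Phi_\infty)$. It is smooth off the shell by elliptic regularity, and (\ref{force}) gives $\xi\in C^3$. This is enough for the Bianchi and Gauss--Codazzi relations used in Section 2.

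By (\ref{Theta}), $\Theta=O(e^{\sqrt2x})$ as $x\to-\infty$ and $\Theta=O(e^x)$ as $x\to+\infty$. In the Laurent series $\Theta=\sum_jc_je^{j(x+i\theta)}$ the first bound excludes $j\le1$ and the second excludes $j\ge2$. So $\Theta=0$, and all the Einstein equations hold.

By (\ref{axis}), $\beta-\zeta$ is constant along each half of the axis. It vanishes at the horizon, so the axis is regular. This also shows that the linear term allowed in $\zeta$ is absent and that $\beta-\zeta\to0$ at infinity. After replacing $\varphi-\omega_\infty t$ by $\varphi$ and rescaling $t$, the metric is Minkowskian up to $O(r^{-3/4})$.

\medbreak

It remains to identify the parameters. They are the fluxes at $x\to+\infty$, integrated over $d\theta\,d\varphi$:
\begin{equation}\label{charges}
\oint W\partial_x\nu=4\pi me^{\nu_\infty}\,,\qquad\oint\rho^3e^{-\nu}\partial_x\omega=-16\pi J\,,\qquad\oint\rho E_x=4\pi Q\,.
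\end{equation}
The limits exist and are analytic in the parameters, because the divergences given by the field equations are integrable with the weights (\ref{weights}). A distant observer sees the angular velocity $\Omega=-\omega_\infty e^{-\nu_\infty}$ and the potential $\mathcal V=\Phi_\infty e^{-\nu_\infty}$.

To first order only $\omega$ and $\Phi$ change, and they do not depend on $\theta$. Eqn.~(\ref{eo}) gives $\omega=\omega(0)\,r^{\sqrt5-1}$ inside and $\omega=\omega_\infty+2Je^{\nu_\infty}/r^3$ outside. The jump condition gives $(\sqrt5-2)\,\omega(0)=-6Je^{\nu_\infty}$. The electric field is the Coulomb field outside and zero inside. Restoring the scale, we get to this order
\begin{equation}\label{Omega}
\Omega=\frac{7+3\sqrt5}{32}\,\frac J{m^3}\,,\qquad\mathcal V=\frac Q{4m}\,.
\end{equation}
Hence $(\omega_\infty,\Phi_\infty)\mapsto(J/m^2,Q/m)$ is locally invertible, and rescaling produces any $m$. This proves the main result, given the invertibility of $\mathcal L$.

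\section{Solving the linear problem}

Put $a=\nu_0'$ and $c=\beta_0'$. In this section $q$ has its static value, $1$ inside and $0$ outside. We have
\begin{equation}\label{ids}
a'=q-ac\,,\qquad c'=1+q-c^2\,,\qquad c^2-a^2=1+q/2\,.
\end{equation}
Inside, $c=2a=\sqrt2$. Just outside the shell $a=\sigma_0$, $c=3\sigma_0$, $a'=-3/8$ and $c'=-1/8$. At infinity $a\to0$ and $c\to1$ exponentially.

The four Laplacians have different eigenfunctions, so the variables do not separate. However,
$$
\Delta_d\cos^l\theta=-l(l+d-1)\cos^l\theta+l(l-1)\cos^{l-2}\theta\,.
$$
Therefore $\mathcal L$ is triangular with respect to the degree in $\cos\theta$. Let $\mathcal X_n$ and $\mathcal Y_n$ be the closed subspaces of polynomials of degree at most $n$. We first show that $\mathcal L:\mathcal X_n\to\mathcal Y_n$ is bijective for every $n$. It suffices to invert the diagonal block, that is, the system for the coefficients of $\cos^l\theta$, for each even $l$.

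We use a standard property of ordinary differential systems whose coefficients tend exponentially to constants \cite{Co}. If no characteristic exponent has real part equal to the exponent of the weight, the inhomogeneous system is solvable on a half-line in the weighted space. The admissible homogeneous solutions then correspond to the exponents lying on the decaying side of the weight.

\medbreak

The blocks for $\omega$, $\Phi$ and $\psi$ decouple:
\begin{align*}
&\omega''+(3c-4a)\omega'=\big(l(l+3)+2q\big)\omega\,,&&[\omega]=0\,,\quad[\omega']=-\omega/\sqrt2\,,\\
&\psi''-(c-2a)\psi'=(l+1)(l+2)\psi\,,&&[\psi]=[\psi']=0\,,\\
&\Phi''+(c-2a)\Phi'=l(l+1)\Phi\,,&&\Phi(\pm0)=0\,.
\end{align*}
Each has exactly one admissible solution on each side (for $\Phi$ inside, at $l=0$, it is the constant). There are two conditions, so we only have to exclude a kernel. For $\psi$ and $\Phi$ the maximum principle does this.

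For $\omega$ the inner solution is $e^{\lambda x}$ with $\lambda^2+\sqrt2\lambda=l(l+3)+2$, so $\lambda\ge(\sqrt5-1)/\sqrt2>1/\sqrt2$. Then $\omega$ and $\omega'$ are both positive just outside the shell. Since $(e^{3\beta_0-4\nu_0}\omega')'\ge0$ while $\omega>0$, the function keeps growing and is not admissible.

\medbreak

Now let $b,h,z$ be the coefficients in the perturbations of $\beta,\nu,\zeta$, and let $D=z-2h$. They obey
\begin{equation}\label{block}
\begin{aligned}
b''+2cb'-l(l+2)b&=2qD\,,\\
h''+ch'+ab'-l(l+1)h&=2qD\,,\\
z''+2ah'-l^2z&=qD\,.
\end{aligned}
\end{equation}
Put $L=(l-1)(l+2)$. Inside, the characteristic polynomial factorizes as
\begin{equation}\label{char}
(\lambda^2-l^2)\,\big((\lambda+\sqrt2)^2-(l+1)^2\big)\,(\lambda^2+\sqrt2\lambda-L)\,.
\end{equation}
At infinity the exponents are $l$ (three times), $-l$, $-l-1$ and $-l-2$.

For $l=0$ all roots of (\ref{char}) have ${\rm Re}\,\lambda\le0$, so the inhomogeneous inner system has exactly one admissible solution. In this block $\xi=0$, and the force balance determines the change of $\Sigma_0$. The junction conditions then supply Cauchy data for the outer system. Every outer solution is admissible, since we allowed three constants and a linear term. So this block is invertible.

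For $l\ge2$ three roots of (\ref{char}) exceed $1/2$ and three are negative. There are three admissible solutions on each side. With the coefficient $\xi$ of the displacement, this makes seven constants for the seven conditions
\begin{equation}\label{bc}
\begin{gathered}
{}[b]=[h]=[z]=\sigma_0\xi\,,\qquad[b']=[z']=\tfrac18\xi-\sigma_0D_-\,,\qquad[h']=\tfrac38\xi-\sigma_0D_-\,,\\
l(l+1)\xi+(b'+z'-2h'-\sqrt2D)_-=0\,,
\end{gathered}
\end{equation}
where the subscript marks inner values. Again we must exclude a kernel.

\medbreak

The linearization of $\Theta$ suggests the combinations
\begin{align*}
C_1&=(l+1)b'-z'+l(2ah-cz)\,,\\
C_2&=l(l+2)b-lz-c(b'+z')+2ah'+qD\,.
\end{align*}
Differentiation with the help of (\ref{ids}) and (\ref{block}) gives
$$
C_1'+cC_1=(l+1)C_2\,,\qquad C_2'+cC_2=(l+1)C_1\,.
$$
The first line of (\ref{bc}) gives $[C_1]=0$ and shows that $[C_2]$ is $\sigma_0$ times the left-hand side of the second line, so $[C_2]=0$. Thus $e^{\beta_0}(C_1\pm C_2)={\rm const}\cdot e^{\pm(l+1)x}$ on the whole line. These functions vanish at $-\infty$ and are $O(e^x)$ at $+\infty$. Hence $C_1=C_2=0$.

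Next we remove the conformal changes of coordinates. Define
$$
w=\frac{z-b}{l-1}\,,\qquad f=\frac{w'}l\,,\qquad\eta_1=h-af\,,\qquad\eta_2=z-cf-lw=b-cf-w\,.
$$
The functions $\eta_1,\eta_2$ play the role of J.B.~Hartle's variables $h_2,v_2$ \cite{Ha}. The equation for $z-b$ combined with $C_2=0$, and then $C_1=0$ and $C_2=0$, give in turn
\begin{equation}\label{three}
\begin{gathered}
f'=z-cf\,,\qquad b'=(l-1)f+cz-2ah\,,\\
2ah'=-L\eta_2+2a^2z+(2q-4ac)h\,.
\end{gathered}
\end{equation}
It follows that
\begin{equation}\label{eta}
\eta_2'=-2a\eta_1\,,\qquad2a\eta_1'=-L\eta_2+(2q-4ac)\eta_1\,.
\end{equation}
The functions $w$ and $f$ are continuous at the shell, and (\ref{bc}) with (\ref{three}) gives
\begin{equation}\label{etabc}
[\eta_1]=[\eta_2]=\sigma_0(\xi+f)\,,\qquad(L+2)(\xi+f)+\sqrt2\,(2\eta_1+L\eta_2)_-=0\,.
\end{equation}

The admissible inner solution of (\ref{eta}) is $\eta_2=Ce^{\lambda x}$, $\eta_1=-\lambda\eta_2/\sqrt2$, where $\lambda>0$ and $\lambda^2+\sqrt2\lambda=L$. By (\ref{etabc}), just outside the shell
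$$
\eta_2=(1-\tau)\,C\,,\qquad\eta_1=-\Big(\frac\lambda{\sqrt2}+\tau\Big)C\,,\qquad0<\tau=\frac{\lambda^2}{2(L+2)}<\frac12\,.
$$
If $C\ne0$, we may take $C>0$, so that $\eta_2>0>\eta_1$ there. The outer equations are
$$
\eta_2'=-2a\eta_1\,,\qquad(\eta_1/a^2)'=-L\eta_2/(2a^3)\,.
$$
They preserve these signs and make $\eta_2$ increase, whereas $\eta_2$ must vanish at infinity. So $C=0$, and $\eta_1=\eta_2=0$ everywhere. The first of Eqns.~(\ref{three}) now reads $w''=l^2w$. Since $w$ and $w'$ are continuous and decay at both ends, $w=0$. Then $b=h=z=\xi=0$, and all the blocks are invertible.

\medbreak

It remains to treat the high degrees uniformly. Consider the map from $\mathcal X/\mathcal X_n$ to $\mathcal Y/\mathcal Y_n$ induced by $\mathcal L$. The added constants, the linear term and the normalization of $\xi$ concern degree zero only, so they disappear in the quotient. Divide the fields and the equations by smooth versions of the weights, equal to $1$ near $y=0$, and write $\mathcal L=\mathcal L_0+\mathcal L_1$. The part $\mathcal L_0$ consists of
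\begin{itemize}
\item the operator $\Delta_d-1$ for each field, with its own $d$;
\item the boundary expressions $[\tilde F]+[F_0']\xi$ and $[\partial_y\tilde F]$, or the two boundary values in the case of $\Phi$;
\item the expression $-\xi''-\cot\theta\,\xi'+\xi$ in the force balance.
\end{itemize}
This part is invertible. We first solve for $\xi$ on $S^2$. Then, splitting each field into parts even and odd in $y$, we solve Neumann and Dirichlet problems for $\Delta_d-1$ on a half of $\mathbb R\times S^d$. The maximum principle and the Schauder estimates apply \cite{GT}, and for even functions our H\"older norms are equivalent to those of $\mathbb R\times S^d$. The inverse preserves the degree: for polynomial data the problem is a solvable triangular system of ordinary equations, and the solution is unique. Hence $\mathcal L_0^{-1}$ is bounded on the quotients uniformly in $n$.

Every term of $\mathcal L_1$ is at least one order lower than its target space allows, and its coefficients do not depend on $\theta$. So $g=\mathcal L_1X$ satisfies $\|\partial_\theta g\|_{\mathcal Y}\le{\rm const}\,\|X\|_{\mathcal X}$. The convolution of $g$ in $\theta$ with the normalized Fej\'er kernel $\mathcal F_n$ belongs to $\mathcal Y_n$, and
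$$
\|g-\mathcal F_n*g\|_{\mathcal Y}\le\|\partial_\theta g\|_{\mathcal Y}\int_{-\pi}^\pi|\vartheta|\,\mathcal F_n(\vartheta)\,d\vartheta\,.
$$
The integral tends to zero, and so does the norm of $\mathcal L_1$ on the quotient. For large $n$ the Neumann series inverts $\mathcal L$ there. Being bijective both on $\mathcal X_n$ and on the quotient, $\mathcal L$ is an isomorphism. The proof of the main result is complete.

\section{Thermodynamics}

The surface gravity of the corotating Killing vector is the limit of $e^{-\alpha}|\nabla U|$ at the local horizon. By (\ref{bg}) and (\ref{weights}) it equals $\varkappa=1/\sqrt2$ at every latitude, which is the zeroth law. Since $16\pi pU^2=1$, we have throughout the fluid
\begin{equation}\label{pU}
p=\frac{\varkappa^2}{8\pi U^2}\,.
\end{equation}
This form does not depend on the normalization of $t$. As in \cite{B1}, the fluid is in equilibrium at the Unruh temperature of its horizon, $T_{\rm loc}=\varkappa/2\pi U$. Therefore
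\begin{equation}\label{pT}
\varepsilon=p=\frac\pi2\,T_{\rm loc}^2\,,
\end{equation}
with no trace of $m$, $J$ or $Q$.

\medbreak

The matter is that of the Schwarzschild analog, so we keep the equation of state found in \cite{B1}. In terms of the entropy density $s$ and the phonon density $n$, it is
\begin{equation}\label{eos}
\varepsilon=\frac8\pi\,\gamma_0^{3/2}\,s^{1/2}n^{3/2}\,,\qquad T_{\rm loc}\,s=\frac12\,\varepsilon\,,\qquad\mu n=\frac32\,\varepsilon\,.
\end{equation}
Here $\gamma_0$ is a constant of the material. Its states may have any entropy per phonon, and (\ref{eos}) gives in general
$$
\varepsilon=\frac\pi2\left(\frac s{\gamma_0n}\right)^{3/2}T_{\rm loc}^2\,.
$$
Comparison with (\ref{pT}) shows that $s=\gamma_0n$ at every point of every analog. Then $\mu=3\gamma_0T_{\rm loc}$, so the second equilibrium condition, $\mu U={\rm const}$, holds automatically. Integrating over the fluid, we obtain
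\begin{equation}\label{spacing}
S=\gamma_0N\qquad\text{for all }m,J,Q\text{ of the family.}
\end{equation}

The area law also has an exact counterpart. Let
$$
\bm I=W\nabla\nu-\tfrac12\rho^3e^{-\nu}\omega\nabla\omega-\Phi\rho\bm E-\Psi(e^\nu\bm B-\omega\rho\bm E)\,.
$$
By the Maxwell equations, the last two terms contribute $2\omega\rho^2\bm E\cdot\bm B-W(|\bm E|^2+|\bm B|^2)$ to the divergence. Eqns.~(\ref{en}) and (\ref{eo}) then give $\nabla\cdot\bm I=qW$. On the other hand, the entropy per unit coordinate volume is $sWe^{2\alpha}/U=qW/16\varkappa$. The flux of $\bm I$ vanishes at the axis and at the local horizon. So the entropy inside any surface of revolution that lies in the fluid and surrounds the horizon is
\begin{equation}\label{gauss}
S=\frac1{16\varkappa}\oint I_\perp\,d\ell\,d\varphi\,,
\end{equation}
where $d\ell$ is the flat line element.

The first two terms of $\bm I$ form the Komar integrand of $\partial_t$. Thus $S+\mu N/T_{\rm loc}=4S$ is given by R.M.~Wald's Noether charge expression \cite{Wa} (see also \cite{Pa}), which for a black hole gives the entropy only when taken at the horizon. Here it holds on every such surface. For the static neutral solution (\ref{gauss}) gives $S=\pi r_0^2/4=4\pi m^2$, as in \cite{B1}. The parameters enter analytically, and uniqueness makes $S$ even in $J$ and in $Q$, so
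$$
S=4\pi m^2\big(1+O(J^2/m^4+Q^2/m^2)\big)\,.
$$

Finally, (\ref{jump}) gives $[I_\perp]=-\sigma W$, and the flux of $\bm I$ at infinity follows from (\ref{charges}). Let $\mathcal A=\oint(e^\alpha W/U)\,d\ell\,d\varphi$ be the comoving area of the shell. Let $T=\varkappa e^{-\nu_\infty}/2\pi$ and $\Sigma_\infty=\Sigma_0e^{-\nu_\infty}$ be the redshifted temperature and tension. We arrive at the exact mass formula
\begin{equation}
m=8TS-2\Sigma_\infty\mathcal A+2\Omega J+\mathcal VQ\,.
\end{equation}
It can be checked at $J=0$, where the solution is (\ref{static}) inside a Reissner--Nordstr\"om exterior. There $m=r_0/4+Q^2/2r_0$, $8TS=r_0/2$, $\Sigma_\infty\mathcal A=r_0/8+Q^2/4r_0$ and $\mathcal V=Q/r_0$.

\section{The mystery of $\log 3$ with rotation and charge}

Let us recall the hypothesis of \cite{B1}. Each phonon has the levels $\varpi,2\varpi,\ldots$, so its partition function is $Z_1=(e^{\varpi/T}-1)^{-1}$. For the Schwarzschild analog, the ratio $\varpi/T$ is identified with the quasi-normal value $\log3$.

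By (\ref{eos}) and (\ref{spacing}), the free energy per phonon in the rest frame of the fluid is $(\varepsilon-T_{\rm loc}s)/n=\gamma_0T_{\rm loc}$. Equating it to $-T_{\rm loc}\log Z_1$, we recover Berezin's relation
\begin{equation}
e^{\gamma_0}=e^{\varpi/T}-1\,,
\end{equation}
now at every point of every rotating and charged analog. Its left-hand side is the same throughout the family, and hence so is $\varpi/T$. A single calibration at $J=Q=0$ therefore gives
\begin{equation}
\varpi/T=\log3\,,\qquad\gamma_0=\log2
\end{equation}
for all of them. The quasi-normal spectra of charged and rotating black holes are never used. The spacing is fixed at the local horizon, which by Section 3 carries neither rotation nor deformation, while $J$ and $Q$ change only the geometry around it. Within the model, this removes the second difficulty described in the Introduction.

\medbreak

Let us be precise about what has been shown. The existence and local uniqueness of the analogs follow from the field equations alone, for small $J/m^2$ and $Q/m$, and we have no estimate of the range $\delta$. The universality of $\gamma_0$ uses, in addition, the equation of state and the Unruh temperature of \cite{B1}. The value $\log2$ rests on the phonon hypothesis, which we have not derived. The analogs have the parameters of a Kerr--Newman black hole but do not reproduce all its properties. For example, the angular velocity (\ref{Omega}) exceeds the Kerr value $J/4m^3$ by the factor $(7+3\sqrt5)/8$. Their dynamical stability and their continuation to rapid rotation remain open.

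\end{document}
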